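# The PIR capacity of every graph within a factor of two, and the exact capacities of stars and of $K_4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In private information retrieval (PIR) over a graph $G$, the vertices are non-colluding servers and each edge is a file stored at its two ends. We show that for every graph the inverse capacity lies between $\tau(G)/2$ and $\tau(G)$, where $\tau(G)$ is the minimum of $\sum_v x_v$ over nonnegative weights with $x_ux_v\ge1$ on every edge. Both constants are best possible, and the additive error is at most three times the matching number. We determine the exact capacity of every star. We prove the conjecture of Ge, Wang, Xu and Zhang that $K_4$ has capacity $7/20$. For large complete graphs we show that neither of their two bounds, $4/(3N)$ and $1/((\mathrm e-2)N)$, is asymptotically tight. The general formula extends, up to absolute constants, to any number of copies per file, provided two servers share at most one file. All converses hold for arbitrary, possibly nonlinear, schemes.

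## 1. Introduction

A user wants to retrieve one file without any single server learning which. The capacity $C(G)$ is the supremum of the ratio of file size to download. We write $D(G)=1/C(G)$, and let $N$ be the number of servers. The graph model is due to Raviv, Tamo and Yaakobi [1]. Its main problem is to determine $C(G)$ for a given graph [2, 3].

### Previous results

**General graphs.** Sadeh, Gu and Tamo [2] proved $D(G)\ge\max\{|E|/\Delta,\nu\}$, where $\Delta$ is the maximum degree and $\nu$ the matching number. They also bounded the download from a server in terms of the downloads from its neighbours. General schemes give $D(G)\le(3/4+o(1))N$ [3] and $D(G)\le N-\alpha(G)/2$, where $\alpha$ is the independence number [4].

Even the order of magnitude was unknown for complete bipartite graphs. For $m\le n$, Kong, Meel, Maranzatto, Tamo and Ulukus [5] proved
$$\sqrt{2mn}-m/2\le D(K_{m,n})\le 2m\sqrt n+m.$$
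At $n=m^2$, these results leave a gap of order $N^{1/4}$.

**Exact values.** The capacity was known for cycles [6], paths [5], and stars with at most four leaves. The value $C(K_{1,4})=5/12$ is due to Yao and Jafar [7]. For large stars the known bounds differed by a factor $\sqrt2$.

**Complete graphs.** Ge, Wang, Xu and Zhang [3] proved
$$\tfrac43-o(1)\le N\,C(K_N)\le\Big(\sum_{j=2}^N\tfrac1{j!}\Big)^{-1}\longrightarrow\tfrac1{\mathrm e-2}\approx1.3922.$$
They also proved $7/20\le C(K_4)\le6/17$ and conjectured that the lower bound is exact.

### New results

Graphs are simple and have no isolated vertices. Define
$$\tau(G)=\min\Big\{\sum_v x_v:\ x\ge0,\ \ x_ux_v\ge1\text{ for every edge }uv\Big\}.$$
This is a second-order cone program, so it can be solved efficiently to any accuracy.

**Theorem 1 (all graphs).** *For every graph $G$,*
$$\max\{\tau(G)/2,\ \tau(G)-3\nu(G)\}\ \le\ D(G)\ \le\ \tau(G).$$
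*The upper bound is achieved by a scheme whose answers are XORs of whole files. The constants $1/2$, $3$ and $1$ are best possible.*

Thus $C(G)\sim1/\tau(G)$ whenever $\tau/\nu\to\infty$. For example, $\tau(K_{m,n})=2\sqrt{mn}$ by the AM–GM inequality, so for $m\le n$,
$$2\sqrt{mn}-3m\le D(K_{m,n})\le2\sqrt{mn}.$$

**Theorem 2 (all stars).** *Let $n\ge2$, and let $t$ be the least positive integer with $t(t+1)\ge n-1$. Then*
$$C(K_{1,n})=\frac{(t+1)(n-1+t)}{n\,(n-1+t+t^2)}.$$

The first new values are $C(K_{1,5})=9/25$ and $C(K_{1,6})=7/22$.

**Theorem 3.** $C(K_4)=7/20$.

In Theorems 2 and 3 the converses are new. The matching schemes are those of [7] and [3].

**Theorem 4 (complete graphs).** *The sequence $N\,C(K_N)$ is nonincreasing, and its limit $\lambda$ satisfies*
$$1.3497<\frac{130+4\sqrt{13}}{107}\le\lambda\le\frac{42}{24\mathrm e-35}<1.3890.$$

We also show that schemes built from sums of distinct symbols, such as that of [3], cannot beat the constant $4/3$. They are therefore asymptotically suboptimal.

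Finally, let a file $e$ be stored on any set of at least two servers. Define $\tau$ by the constraints $\sum_{\{u,v\}\subseteq e}x_ux_v\ge1$, where the sum is over pairs of distinct servers.

**Theorem 5 (any number of copies).** *If any two servers of the hypergraph $G$ share at most one file, then $\tau(G)/4\le D(G)\le4\tau(G)$.*

We do not determine $\lambda$, nor the exact capacity of a general graph.

## 2. The model

The files $W_e$ are independent and uniform on a common finite alphabet. Entropies are normalised so that $H(W_e)=1$.

Given a target $\theta$, the user draws queries $(Q_v)$ independently of the files. Server $v$ returns $A_v$, a function of $Q_v$ and its own files. We require:

- **Privacy:** the law of each $Q_v$ does not depend on $\theta$.
- **Correctness:** the target, queries and answers determine $W_\theta$.

The download from $v$ is $d_v=H(A_v\mid Q_v)$, and $D(G)$ is the infimum of $\sum_vd_v$ over all schemes and alphabets. Using $H(A_v)$ gives the same infimum, because one set of queries can be reused on many blocks of each file.

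**Restriction.** Let $G'\subseteq G$. The user can simulate the files outside $G'$ by sampling them and including them in the queries. This turns a scheme on $G$ into a scheme on $G'$ with downloads
$$H(A_v\mid Q_v,\text{ files outside }G')\le d_v.$$
Servers holding no file of $G'$ need not be contacted. In particular, $\sum_{v\in e}d_v\ge1$ for every file $e$.

## 3. Stars

### 3.1 An entropy inequality

The following lemma is closely related to the storage–bandwidth tradeoff of exact-repair regenerating codes with $k=d$. The case $\mathcal E=0$ yields the converse for that tradeoff, which was proved for linear codes in [8, 9, 10] and recently for all codes in [11]. We need a form with an error term, and we give a self-contained proof. It replaces the iterated subspace intersections of [8] by iterated side information.

**Lemma 6.** *Let $X=(X_1,\dots,X_n)$ be finite random variables. For $i<j$, let $S_{ij}$ be a function of $X_i$. Put*
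$$\mathcal E=\sum_jH(X_j\mid S_{1j},\dots,S_{j-1,j},X_{>j}).$$
*Then for every integer $r\ge1$,*
$$\binom{r+1}2H(X)\le\binom r2\sum_iH(X_i)+\sum_{i<j}H(S_{ij})+r\mathcal E.$$

*Proof.* Call $T=(T_1,\dots,T_n)$ *side information* if each $T_i$ is the output of a channel with input $X_i$, and the $n$ channels act independently. Put
$$\Phi(T)=\sum_iH(X_i\mid T_i),\qquad \Psi(T)=\sum_{i<j}H(S_{ij}\mid T_i),\qquad \rho=\sum_iH(X_i)-H(X).$$
Define new side information $T^+$ by taking its $i$th channel to be the conditional law of $(X_{>i},T)$ given $X_i$. Then $(X_i,T_i^+)$ has the same law as $(X_i,(X_{>i},T))$.

The chain rule gives $\Phi(T^+)=H(X\mid T)$. Since the channels act independently, $I(X;T)\le\sum_iI(X_i;T_i)$. Hence
$$\Phi(T^+)\ge\Phi(T)-\rho.\tag{1}$$

Let $\mathcal E_j$ be the $j$th term of $\mathcal E$. Another use of the chain rule gives
$$
\begin{aligned}
H(X_j\mid X_{>j},T)
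&\le\mathcal E_j+\sum_{i<j}I(X_j;S_{ij}\mid S_{i+1,j},\dots,S_{j-1,j},X_{>j},T)\\
&\le\mathcal E_j+\sum_{i<j}\big[H(S_{ij}\mid T_i)-H(S_{ij}\mid X_{>i},T)\big].
\end{aligned}
$$
The second step holds because $S_{i+1,j},\dots,S_{j-1,j}$ and $X_{\ge j}$ are functions of $X_{>i}$. Summing over $j$,
$$\Phi(T^+)\le\mathcal E+\Psi(T)-\Psi(T^+).\tag{2}$$

Start from constant side information $T^{(0)}$, and put $T^{(s+1)}=(T^{(s)})^+$. By (1) and (2),
$$r\sum_iH(X_i)-\binom{r+1}2\rho\ \le\ \sum_{s=1}^r\Phi(T^{(s)})\ \le\ r\mathcal E+\sum_{i<j}H(S_{ij}).$$
Substituting the definition of $\rho$ proves the lemma. ∎

### 3.2 Proof of Theorem 2

**Converse.** Let $d_0$ be the download from the centre. Number the leaves so that $d_1\le\dots\le d_n$, and put $\Lambda=\sum_{i\ge1}d_i$.

Draw the centre's query. Then, for each target $j$, draw the leaves' queries from their conditional law given the centre's query. By privacy, each of the $n$ resulting query tuples has its correct law.

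Fix all these queries. Let $A$ be the centre's answer, and let $S_{ij}$ be the answer of leaf $i$ for target $j$. Then $S_{ij}$ is a function of $W_i$, and $(A,S_{1j},\dots,S_{nj})$ determines $W_j$. Consequently,
$$H(W_j\mid A,S_{1j},\dots,S_{j-1,j},W_{>j})\le H(S_{jj}).$$
Apply Lemma 6 to the files conditioned on each value of $A$, and average. Conditioning cannot increase entropy, so
$$\binom{r+1}2\big(n-H(A)\big)\le\binom r2n+\sum_{i<j}H(S_{ij})+r\sum_jH(S_{jj}).$$
Now average over the queries. By privacy, $H(S_{ij})$ averages to $d_i$. Our numbering gives $\sum_{i<j}d_i\le(n-1)\Lambda/2$. Therefore
$$r(r+1)\,d_0+(n-1+2r)\,\Lambda\ge2rn\qquad(r\ge1).\tag{3}$$

The point
$$d_0^*=\frac{n(n-1)}{(t+1)(n-1+t)},\qquad\Lambda^*=\frac{nt}{n-1+t}$$
gives equality in (3) for both $r=t$ and $r=t+1$. The coefficient of $d_0$ minus that of $\Lambda$ is $r(r-1)-(n-1)$. This is nonpositive at $r=t$ and nonnegative at $r=t+1$. So some convex combination of these two inequalities has equal coefficients, and it gives
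$$d_0+\Lambda\ge d_0^*+\Lambda^*=\frac{n(n-1+t+t^2)}{(t+1)(n-1+t)}.$$

**Scheme [7].** Split each file into $L=\binom{n-1}t+\binom{n-2}{t-1}$ symbols, and permute them privately and uniformly. For every set of $t+1$ files, the centre returns the sum of one fresh symbol from each.

Let the target be $j$. Each leaf $i\ne j$ returns its $\binom{n-2}{t-1}$ symbols that occur in sums involving file $j$. Leaf $j$ returns its $\binom{n-2}{t-1}$ symbols that occur in no sum. This recovers $W_j$.

The centre's query does not depend on $j$, and each leaf sees a uniformly random set of indices of a fixed size. The downloads are $d_0^*$ and $\Lambda^*$. ∎

### 3.3 A numerical consequence

Write $D_n=D(K_{1,n})$. Let $\bar D(s)$, for real $s\ge1$, be the piecewise linear interpolation of these values.

**Lemma 7.** $\bar D(s)\ge\psi(s):=\max\{\sqrt s,\ 2\sqrt s-3\}$.

*Proof.* The values $D_1,\dots,D_4$ are $1,\ 3/2,\ 2,\ 12/5$. On $[1,3]$ we therefore have $\bar D(s)=(s+1)/2\ge\psi(s)$. Since $\psi$ is increasing, it suffices to prove $D_n\ge\psi(n+1)$ for $n\ge3$. This holds for $n=3,4$.

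For $n\ge5$, put $m=\sqrt{n-1}\ge2$. Since $t+m^2/t\ge2m$,
$$D_n=n\Big(1-\frac{m^2}{m^2+1+t+m^2/t}\Big)\ge\frac{(m^2+1)(2m+1)}{(m+1)^2}=2m-3+\frac{6m+4}{(m+1)^2}.\tag{4}$$
The right side is at least $m+\frac12\ge\sqrt{m^2+2}$. It is also at least $2m-3+2/m\ge2\sqrt{m^2+2}-3$. ∎

## 4. All graphs: proof of Theorem 1

### 4.1 The scheme

The construction combines cancellation along edges [1, 3], the grouping of files used for stars [2, 4], and a label that is never downloaded, as in [12]. The new point is that one answer from a lightly loaded server cancels interference for all its neighbours at once.

Fix a feasible $x$. Call $u$ *heavy* if $x_u\ge1$, and *light* otherwise. No two light vertices are adjacent. For heavy $u$, put $k_u=\lfloor x_u\rfloor$. Files are bit strings, and sums are XORs.

The user makes the following independent choices.

- For each heavy $u$, choose $z_u$ uniformly in $\{1,\dots,k_u\}$.
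- For each light $v$, choose $\sigma_v$ uniformly in $[0,1]$. An edge $uv$ is *on* if $\sigma_v\le1/(k_u+1)$.
- Each edge between heavy vertices is *on* with probability $1/2$.

A light server is asked for the sum of its files that are on. If there are none, it returns nothing.

A heavy server $u$ receives a bit $\xi_{u,e}$ for each edge $e$ to a heavy neighbour. This bit indicates whether $e$ is on, except that for $e=\theta$ it is flipped at one of the two endpoints.

The server also receives a label $c_e\in\{0,\dots,k_u\}$ for each edge $e$ to a light neighbour:

| | $e$ is on | $e$ is off |
|---|---|---|
| $e\ne\theta$ | $z_u$ | independent and uniform in $\{0,\dots,k_u\}\setminus\{z_u\}$ |
| $e=\theta$ | $0$ | $z_u$ |

It returns the $k_u$ sums
$$A_{u,c}=\sum_{e:\,c_e=c}W_e+\sum_{e:\,\xi_{u,e}=1}W_e,\qquad c=1,\dots,k_u.$$

**Correctness.** Add all the light answers and all the sums $A_{u,z_u}$. A file other than the target appears twice if it is on, and not at all if it is off. The target appears exactly once.

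**Privacy.** A light server's query is chosen without reference to $\theta$. At a heavy server $u$, the bits are uniform, independent of each other, and independent of the labels.

The edges from $u$ to light neighbours are on independently, each with probability $1/(k_u+1)$. Given $z_u$, the labels of the non-target edges are therefore independent and uniform. Suppose $\theta=uv$ with $v$ light. Then those labels are jointly independent of $(z_u,\sigma_v)$, while $c_\theta$ is a uniformly distributed function of that pair. So all the labels at $u$ are independent and uniform, whatever the target.

**Download.** A heavy server sends $k_u\le x_u$ sums. A light server sends one sum with probability $\max_{u\sim v}1/(k_u+1)\le x_v$. Hence $D(G)\le\tau(G)$.

### 4.2 The converse

We use the dual of the program defining $\tau$ to pack stars fractionally into $G$.

Let $x$ be optimal. In the variables $\log x_v$ the constraints are linear. The Karush–Kuhn–Tucker conditions therefore give numbers $y_e\ge0$ such that
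$$x_v=\sum_{e\ni v}y_e,\qquad y_{uv}>0\ \Longrightarrow\ x_ux_v=1.$$
Let $V_+$, $V_0$, $V_-$ be the vertices with $x_v>1$, $x_v=1$, $x_v<1$, respectively. Every edge with $y_e>0$ lies inside $V_0$ or joins $V_+$ to $V_-$. So $V_+$ and $V_-$ have equal total weight, and
$$\tau(G)=|V_0|+2\sum_{u\in V_+}x_u.\tag{5}$$

Consider any scheme. On $V_0$, the weights $y$ form a fractional perfect matching. Hence
$$\sum_{v\in V_0}d_v=\sum_{uv\subseteq V_0}y_{uv}(d_u+d_v)\ge|V_0|/2.$$

For edges with $u\in V_+$ and $v\in V_-$, put $w_{uv}=y_{uv}/x_v$. Then
$$\sum_uw_{uv}=1,\qquad\sum_vw_{uv}=x_u^2.$$
Fix $u\in V_+$. Place consecutive intervals of lengths $w_{uv}\le1$ on the line, and select those that meet a uniformly random translate of $\mathbb Z$. This selects each neighbour $v$ with probability $w_{uv}$. The number selected is $\lfloor x_u^2\rfloor$ or $\lceil x_u^2\rceil$, with mean $x_u^2$.

Restrict the scheme to the selected star and average. By Lemma 7,
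$$d_u+\sum_vw_{uv}d_v\ge\bar D(x_u^2)\ge\max\{x_u,\ 2x_u-3\}.$$
Summing over $u$ and adding the contribution of $V_0$ gives
$$\sum_vd_v\ge\frac{|V_0|}2+\sum_{u\in V_+}\max\{x_u,\ 2x_u-3\}.$$
By (5), this is at least $\tau/2$. It is also at least $\tau-|V_0|/2-3|V_+|$.

The weights $w_{uv}/x_u^2$ form a bipartite fractional matching that saturates $V_+$. So $V_+$ can be matched into $V_-$. The endpoints of a maximal matching in $G[V_0]$ cover a fractional matching of weight $|V_0|/2$, so that maximal matching has at least $|V_0|/4$ edges. Thus $\nu\ge|V_+|+|V_0|/4$, and $D(G)\ge\tau-3\nu$.

**Sharpness.** A perfect matching has $D=N/2=\tau/2$. For stars with $n=m^2+1$ and integer $m\ge2$, equality holds in (4). These stars have $\nu=1$, $\tau=2\sqrt n$ and $D=\tau-3+o(1)$. ∎

## 5. Converses for complete graphs

Fix a scheme on $K_N$. Label the servers $1,\dots,N$ uniformly at random, and draw the queries for the target $12$. **Throughout this section, every entropy is conditioned on the labelling and on the queries.**

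The answers are then fixed functions $\varphi_i$ of the files, and they determine the target for every possible database. By privacy, the law of a server's query does not depend on the labelling. So an entropy that involves only one function $\varphi_i$, evaluated on uniform files, is unchanged when the labels are permuted.

In particular, the number
$$g_k=H(A_i\mid\text{all but }k\text{ specified files of server }i)$$
depends only on $k$. The total download is $Ng_{N-1}$. Restriction to one edge gives $g_1\ge1/2$.

### 5.1 Proof of Theorem 3

A scheme of rate $7/20$ is given in [3, §3.2]. It remains to prove $g_3\ge5/7$ when $N=4$.

The idea, which is related to the copy argument of Zhang and Yeung [13], is to evaluate one query on two databases that share a file. Take a server with answer function $\varphi$ and files $F_1,F_2,F_3$, in any order. Primes will denote fresh independent copies of files. Define
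$$J=H\big(\varphi(F_1,F_2,F_3),\ \varphi(F_1,F_2',F_3')\ \big|\ F_2,F_3'\big).$$
By the symmetry above, $J$ depends neither on the server nor on the order. We bound it from below at servers $1$ and $2$, and from above at server $3$.

Name the files so that the target is $W$ and
$$A_1=\varphi_1(W,X,U),\quad A_2=\varphi_2(W,Y,V),\quad A_3=\varphi_3(X,Y,R),\quad A_4=\varphi_4(U,V,R).$$
Write $A_{12}=(A_1,A_2)$, and similarly for other tuples.

**Two preliminary bounds.** The answers $A_1$ and $A_2$ are independent given $W$. Hence
$$\eta:=H(W\mid A_{12})\ge1-I(W;A_1)-I(W;A_2)=1-2(g_3-g_2).$$
Correctness gives $H(A_{34}\mid A_{12})=\eta+H(A_{34}\mid A_{12},W)$. The same identity holds conditioned on $R$, because $R$ is independent of $(A_{12},W)$. Therefore
$$H(A_{34}\mid A_{12},W)\le2g_3-\eta\le4g_3-2g_2-1,\tag{6}$$
$$H(A_{34}\mid A_{12},W,R)\le2g_2-\eta\le2g_3-1.\tag{7}$$

**Lower bound on $J$.** Put
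$$A_1'=\varphi_1(W',X,U'),\qquad A_2'=\varphi_2(W',Y,V'),\qquad Z=(W,R,U',V').$$
The definition of $J$ and (7) give
$$H(A_{12},A_{12}',A_3\mid Z)\le2J+2g_3-1.$$
The values $A_1',A_2',A_3,\varphi_4(U',V',R)$ are the four answers on the database $(W',X,Y,U',V',R)$. So $(A_{12}',A_3,Z)$ determines $W'$. It follows that
$$
\begin{aligned}
H(A_{12},A_{12}',A_3\mid Z)
&\ge H(W',A_{12}',A_{12}\mid Z)\\
&\ge1+H(A_{12}'\mid Z,W')+H(A_{12}\mid Z,W',X,Y)\\
&=1+4g_1.
\end{aligned}
$$
Hence
$$J\ge1+2g_1-g_3.\tag{8}$$

**Upper bound on $J$.** Put $A_3'=\varphi_3(X,Y',R')$ and $B=(A_{1234},W,R)$. We have $J=H(A_3,A_3'\mid R,Y')$ and $H(A_3,A_3'\mid X,R,Y')=2g_1$. Since $Y'$ is independent of $(X,B)$,
$$J-2g_1=I(X;A_3,R,A_3',Y')\le I(X;B)+I(X;A_3'\mid B,Y').\tag{9}$$

For the first term, (7) gives $H(A_{1234}\mid W,R)\le2g_2+2g_3-1$. Also,
$$
\begin{aligned}
H(A_{1234}\mid W,R,X)
&\ge H(A_1\mid W,R,X)+H(A_3\mid W,R,X,U)+H(A_2\mid W,R,X,U,Y)\\
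&=3g_1.
\end{aligned}
$$
So $I(X;B)\le2g_2+2g_3-1-3g_1$.

The second term in (9) equals $H(A_3'\mid B,Y')-g_1$. We have
$$H(A_3'\mid B,Y')\le H(A_3'\mid A_1,W,Y')=H(A_3\mid A_1,W,Y)=H(A_3\mid A_{12},W,Y).$$
The first equality replaces $(Y',R')$ by $(Y,R)$, which leaves the joint law unchanged. The second holds because, given $(W,Y)$, the answer $A_2$ depends only on the independent file $V$. By (6), the second term is at most $4g_3-2g_2-1-g_1$.

Substituting both estimates into (9) gives
$$J\le6g_3-2g_1-2.\tag{10}$$
Together, (8) and (10) yield $7g_3\ge3+4g_1\ge5$. ∎

### 5.2 The upper bound in Theorem 4

Deleting a server of largest download shows that $D(K_{N-1})/(N-1)\le D(K_N)/N$. So $N\,C(K_N)$ is nonincreasing.

We use the following inequality of [3], valid for $3\le n\le N$:
$$ng_{n-1}\ge1+g_{n-2}+\sum_{j=1}^{n-2}g_j.\tag{11}$$
To see it, condition on all files outside the clique $\{1,\dots,n\}$. The joint entropy of the $n$ answers is at most $ng_{n-1}$, and it equals $1+H(A_1,\dots,A_n\mid W_{12})$. Expand the last entropy in the order $1,3,4,\dots,n,2$, and condition each term on all files of the earlier servers. This gives (11).

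Define $b_2=1/2$, $b_3=2/3$, and
$$b_n=\frac57+\frac47\sum_{j=5}^n\frac1{j!}\qquad(n\ge4).$$
For $n\ge5$ these numbers satisfy
$$nb_n=1+b_{n-1}+\sum_{j=2}^{n-1}b_j.$$
Indeed, both sides equal $151/42$ at $n=5$, and $n(b_n-b_{n-1})=b_{n-1}-b_{n-2}$ for $n\ge6$.

We know $g_1\ge b_2$, and (11) gives $g_2\ge b_3$. Theorem 3 and restriction give $g_3\ge b_4$. By induction using (11), $g_{N-1}\ge b_N$. Thus $N\,C(K_N)\le1/b_N$, and $b_N\to(24\mathrm e-35)/42$. ∎

## 6. A scheme beyond $4/3$

Let the files be vectors in $\mathbb F_q^L$, and let $E_v$ be the set of files at server $v$. Below, $y_e$ denotes a linear form in $W_e$. We use two kinds of request.

- A **sum block** of type $S\subseteq E_v$ asks for $\sum_{e\in S}y_e$. It costs at most one symbol.
- Fix a set $P$ of $q+1$ pairwise linearly independent vectors in $\mathbb F_q^2$. A **plane block** of type $z\in P^{E_v}$ asks for $\sum_ey_ez_e$. It costs at most two symbols.

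At each server, all the forms applied to any one file are required to be linearly independent.

### 6.1 Sum blocks alone cannot beat $4/3$

Suppose only sum blocks are used, as in [3]. Then $Lg_k$ is the average number of blocks at a server that meet $k$ specified files. A block containing a fraction $p$ of the server's files contributes $p$ to $Lg_1$, and $\frac{N-1}{N-2}p(1-p)$ to $L(g_2-g_1)$. Since $p+3p(1-p)\le4/3$, the case $n=3$ of (11) gives
$$1\le g_1+3(g_2-g_1)\le\frac43\cdot\frac{N-1}{N-2}\,g_{N-1}.$$
The rate is therefore at most $(4/3+o(1))/N$.

### 6.2 The lower bound in Theorem 4

Let $q$ be a power of two. Choose a rational $x$ with $2/3\le x\le(5-\sqrt{13})/2$, and put $h=3x-2$. Then
$$0\le h\le(1-x)^2.$$
Let $M$ be a positive integer that clears all denominators below, and put $L=2M(x+hx)$.

Whatever the target, each server will receive exactly the following *quota* of blocks:

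- $Mx^{|S|}(1-x)^{N-1-|S|}$ sum blocks of each type $S$;
- $M(1+1/q)\,hx\,(q+1)^{-(N-1)}$ plane blocks of each type $z$.

The quota uses $M(x+(1+1/q)hx)\le L$ forms on each file.

Let the target be $ab$, and let $I$ be the set of other servers. We describe four kinds of round, each with a weight. Every round uses fresh coordinates of the files, written $y_e$ or $y_e'$. The rounds are described by the following independent choices:

- a set $S\subseteq I$ containing each server with probability $x$;
- a graph $\Gamma$ on $I$ containing each edge with probability $x$;
- a uniform server $c\in\{a,b\}$;
- a uniform pair of distinct vectors $z_a,z_b\in P$;
- uniform vectors $z_i\in P$ and $z_{ij}=z_{ji}\in P$, for distinct $i,j\in I$.

**Round 1, of weight $2(1-x)$.** Each server in $S\cup\{c\}$ returns the sum of $y_e$ over its edges inside that set. Server $c$ also adds $y_{ab}$. The answers sum to $y_{ab}$.

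**Round 2, of weight $2(1-x)$.** Each server in $S\cup\{a,b\}$ returns the sum of $y_e$ over its edges $e\ne ab$ inside that set. Server $c$ also adds $y_{ab}$. Again the answers sum to $y_{ab}$.

**Round 3, of weight $h$.** Each server $j\notin S$, including $a$ and $b$, returns $\sum_{i\in S}y_{ij}$. Server $a$ also adds $y_{ab}$, and server $b$ adds $y_{ab}'$. Each $i\in S$ returns the plane block
$$\sum_{j\notin S}y_{ij}z_j+\sum_{j\in S\setminus\{i\}}y_{ij}z_{ij}.$$
Multiply the answer of each $j\notin S$ by $z_j$, and add everything. The result is $y_{ab}z_a+y_{ab}'z_b$, which determines two symbols of the target.

**Round 4, of weight $hx$.** For each $ij\in\Gamma$, let $\mathbf y_{ij}\in\mathbb F_q^2$ consist of two fresh coordinates of $W_{ij}$. Servers $a$ and $b$ return the plane blocks
$$y_{ab}z_a+\sum_{i\in I}y_{ai}z_i\qquad\text{and}\qquad y_{ab}'z_b+\sum_{i\in I}y_{bi}z_i.$$
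Each $i\in I$ returns
$$(y_{ai}+y_{bi})z_i+\sum_{j:\,ij\in\Gamma}\mathbf y_{ij}.$$
In a basis whose first vector is $z_i$, this is a pair of sum blocks with independent forms. Both contain the $\Gamma$-edges at $i$, and the first also contains $ai$ and $bi$. The answers sum to $y_{ab}z_a+y_{ab}'z_b$.

**Correctness.** Perform each outcome of each round exactly $M\cdot(\text{weight})\cdot(\text{probability})$ times. The number of target symbols recovered is
$$M\big(4(1-x)+2h+2hx\big)=L.$$

**The quotas are respected.** The table counts sum blocks in units of $M$, with $i\in I$. The cases with $a$ and $b$ exchanged are identical.

| Server | The block contains | Used | Quota |
|---|---|---|---|
| $a$ | $ab$ | $2(1-x)+h=x$ | $x$ |
| $a$ | not $ab$ | $1-x$ | $1-x$ |
| $i$ | both $ai$ and $bi$ | $2(1-x)x+hx=x^2$ | $x^2$ |
| $i$ | $ai$ but not $bi$ | $(1-x)x$ | $x(1-x)$ |
| $i$ | neither | $h(1-x)+hx=h$ | $(1-x)^2$ |

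Within each row, every other edge at the server is included independently with probability $x$. So the quota holds for each individual type.

Every server uses $Mhx$ plane blocks. At $a$ and $b$ their types are uniform. At $i\in I$ their types are uniform subject to the vectors on $ai$ and $bi$ being distinct, an event of probability $q/(q+1)$. So these quotas hold too. Both endpoints of a non-target file use the same coordinates of it, so the quota also shows that enough fresh coordinates exist.

**Privacy.** Fill every quota with dummy blocks, keeping the forms on each file independent at each server. Take the coordinates of each file in a private, independent, uniformly random basis. Send the blocks sorted by type. Each server then sees a fixed list of types and, independently for each file, a uniformly random linearly independent list of forms. This law does not depend on the target.

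**Rate.** Each server sends at most $M(1+2(1+1/q)hx)$ symbols. Letting $q\to\infty$ gives
$$N\,C(K_N)\ge\frac{2x(3x-1)}{6x^2-4x+1}.$$
As $x\to(5-\sqrt{13})/2$, the right side tends to $(130+4\sqrt{13})/107$. This completes the proof of Theorem 4. ∎

## 7. Any number of copies: proof of Theorem 5

Given weights $x$ and a file $e$, call a server $u\in e$ of largest weight the *head* of $e$. Let $y_e$ be the total weight of the other servers of $e$. The quantity $p_e(x)=\sum_{\{v,w\}\subseteq e}x_vx_w$ satisfies
$$\max\Big\{x_uy_e,\ \tfrac12(x_u+y_e)y_e\Big\}\le p_e(x)\le x_uy_e+\tfrac12y_e^2.\tag{12}$$

### Upper bound

Take an optimal $x$, and split the files into two classes. We run an independent scheme for each class, using an arbitrary target in the class that does not contain $\theta$.

*Files with $y_e\ge1/2$.* We use linear secret sharing, in the spirit of [1, 14]. Let $\mathbb F$ be a large field of characteristic two. Choose subspaces $Y_v\subseteq\mathbb F^L$ of dimension $\min\{L,\lceil2x_vL\rceil\}$, spanned by disjoint sets of Vandermonde vectors. For each file $e$ of this class and each $v\in e$, the spaces $Y_w$ with $w\in e\setminus\{v\}$ span $\mathbb F^L$.

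Independently for each $e$, choose linear maps $M_{v,e}:\mathbb F^L\to Y_v$, for $v\in e$, uniformly subject to one condition: their sum is the identity if $e=\theta$, and zero otherwise. By the spanning property, each single map is uniform. Server $v$ returns $\sum_eM_{v,e}W_e\in Y_v$, and the answers sum to $W_\theta$. The download is at most $2\tau+o(1)$ as $L\to\infty$.

*Files with $y_e<1/2$.* By (12), the head $u$ satisfies $x_uy_e\ge7/8$. So heads have weight greater than $1$, while all other servers of these files have weight less than $1/2$. Make each of those other servers $v$ *active* independently with probability $2x_v$. The probability that $e$ has an active server is at least
$$1-\exp(-2y_e)\ge\tfrac87y_e\ge1/x_u.$$
Using an independent coin, we can therefore declare $e$ *on* with probability exactly $1/(\lfloor x_u\rfloor+1)$, and only when it has an active server.

Assign each file that is on to one of its active servers. Each active server returns the sum of the files assigned to it. Heads act as the heavy servers of §4.1, using labels only. Files with the same head share no other server, so they are on independently. Correctness and privacy now follow as in §4.1. The download is at most $2\tau$.

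Adding the two schemes gives $D(G)\le4\tau(G)$.

### Lower bound

Take any scheme, and define the heads and the numbers $y_e$ using the weights $d$.

Let $T$ be a set of files with head $u$ such that $\sum_{e\in T}y_e\le1/2$. Restrict the scheme to $T$. The servers other than $u$ then send at most $1/2$ in total. Correctness and privacy give $I(W_e;A_u\mid Q_u)\ge1/2$ for every $e\in T$. Since the files are independent,
$$|T|\le2d_u.\tag{13}$$

Call a file *bad* if $p_e(d)<1/8$. By (12) and $d_u+y_e\ge1$, a bad file with head $u$ satisfies
$$y_e<1/4,\qquad d_u>3/4,\qquad y_e<1/(8d_u).$$
So $u$ is the head of at most $2d_u$ bad files. Otherwise, any $\lfloor2d_u\rfloor+1\le4d_u$ of them would contradict (13).

Start with the weights $\sqrt8\,d$. For each bad file with head $u$, add $1/(\sqrt8\,d_u)$ to the weight of one of its other servers. The resulting weights are feasible. The additions charged to a head $u$ of bad files total at most $2/\sqrt8<d_u$. Hence
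$$\tau(G)\le(\sqrt8+1)\sum_vd_v\le4\sum_vd_v.\qquad∎$$
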